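\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}

\def\QX{{\mathbb Q}}
\def\ZX{{\mathbb Z}}
\def\RX{{\mathbb R}}
\def\PX{{\mathbb P}}
\def\UX{{\mathbb U}}
\def\calW{{\mathcal W}}
\def\calP{{\mathcal P}}
\def\calO{{\mathcal O}}
\def\calE{{\mathcal E}}
\def\der{\partial}

\begin{document}
\title{An Undecidability Theorem for the Factorization of Linear Partial Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No algorithm decides whether a linear partial differential operator with rational function coefficients is irreducible. We prove this in three variables over $\QX$, in four variables over an algebraically closed field of characteristic zero, and in eight variables over any field of characteristic zero. The proof attaches to every projective variety an operator that is reducible exactly when the variety has a rational point.
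\end{abstract}

\section{Introduction}

For a field $k_0$ of characteristic zero, let
\[ D_m(k_0)=k_0(x_1,\ldots,x_m)[\der_1,\ldots,\der_m],\qquad \der_i=\der/\der x_i .\]
An operator is \emph{reducible} if it is a product of two operators of positive order. When $m=1$ one has the following fact, which goes back to Beke \cite{beke} (see \cite{grig90}, \cite{hoeij} and \cite[Ch.~4]{PS} for modern methods).
\begin{quotation}\noindent
There is an algorithm that decides whether an element of $D_1(\overline{\QX})$ is reducible, and factors it if it is.
\end{quotation}
The factorization problem for partial differential operators asks for such an algorithm when $m\geq 2$.

Several cases have been solved. Grigoriev and Schwarz \cite{GS} factor operators whose principal symbol has no repeated factor. Operators of small order, and obstructions to lifting a factorization of the symbol, are studied in \cite{BK,GS,SW,schwarz}. There are also algorithms for systems with a finite dimensional solution space \cite{LST}, and for factorization with polynomial coefficients \cite{GHL}. On the negative side, one cannot decide whether a linear partial differential equation has a nonzero rational solution \cite{paramonov}. This does not bear on factorization, since for $m\geq2$ a solution does not produce a factor. To our knowledge the general problem has remained open. We answer it in the negative (Theorem~\ref{main}).
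\begin{quotation}\noindent
No algorithm decides whether a given $L\in D_m(\QX)$ is reducible in $D_m(k_0)$, in each of these cases: $k_0=\QX$ and $m\geq3$; $k_0$ algebraically closed and $m\geq 4$; $k_0$ arbitrary and $m\geq 8$.
\end{quotation}
For $D_2(\QX)$ we show that the existence of a right factor of order three is undecidable, and that an irreducibility test would solve Hilbert's tenth problem over $\QX$.

Our method comes from the paper \cite{CS} of Cassidy and Singer. They replace an operator by its group of solutions, and show that such a group has a Jordan-H\"older series whose almost simple quotients are unique up to isogeny. A right factor gives a subgroup, but a term of a Jordan-H\"older series need not be the solution group of a single operator. This is how they explain Landau's identity
\[(\der_x+1)(\der_x+1)(\der_x+x\der_y)=(\der_x^2+x\der_x\der_y+\der_x+(x+2)\der_y)(\der_x+1),\]
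whose second order factor is irreducible although its solution group is not almost simple.

We use the gap between subgroups and factors to encode equations. A sum of many groups isogenous to one almost simple group has Grassmannians of subgroups. We construct such a sum in which the subgroups defined by a single operator correspond to the points of a prescribed projective variety $V$ over a field $k$. This leads to an operator that is reducible in $k(x,y)[\der_x,\der_y]$ if and only if $V(k)\neq\emptyset$. Undecidability follows on taking for $k$ the field of rational functions in the remaining variables.

After fixing notation below, we study these sums in Section~\ref{sec2}. Section~\ref{sec3} constructs the operator and proves the undecidability results. The Appendix supplies the form of Hilbert's tenth problem that we need.

Some other debts should be recorded. The closest precedent we know for a link between factors and rational points is the work of van Hoeij and van der Put \cite{HP}, where conics and skew fields govern descent and factorization for ordinary operators. Encoding a variety by a rank one condition is the device of Reineke's theorem on quiver Grassmannians \cite{reineke}. The Darboux transformations of Example~\ref{darboux} are classical, and their description by wave functions is familiar from the bispectral problem \cite{wilson}. The Appendix adapts arguments of Denef \cite{denef} and of Kim and Roush \cite{KR}.

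\subsection{Preliminaries on Operators}

All fields have characteristic zero. Let $k$ be a field of constants, and put
\[ \der=\der_x,\qquad \eta=\der_y,\qquad A=k(x)[\der],\qquad R=k(x)[\der,\eta]=A[\eta].\]
The coefficients of $R$ do not involve $y$, so $\eta$ is central in $R$. A prime on a function of $x$ denotes $d/dx$. In all our rings of operators, the order and the degree in any one derivation are additive on products, and the units are the nonzero functions. If $L=PQ$ with $P$ and $Q$ nonunits, we call $Q$ a \emph{proper right factor} of $L$. Right factors are counted up to left multiplication by units. One can divide with remainder, on either side, by an element of $R$ that is monic in $\der$ or monic in $\eta$.

\begin{lem}\label{gauss}
A nonzero $L\in R$ is reducible in $R$ if and only if it is reducible in $k(x,y)[\der,\eta]$. If $k=k_0(t_1,\ldots,t_p)$, this is also equivalent to reducibility in the ring $D_{p+2}(k_0)$ with variables $x,y,t_1,\ldots,t_p$.
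\end{lem}
\begin{proof}
Expand the coefficients of a nonzero $X\in k(x,y)[\der,\eta]$ at $y=\infty$, and write $X=y^a(X^\sharp+O(1/y))$ with $0\neq X^\sharp\in R$. Differentiation in $x$ acts termwise on these expansions, and differentiation in $y$ lowers the degree in $y$. Since $R$ is a domain, it follows that $(XY)^\sharp=X^\sharp Y^\sharp$. Thus $L=PQ$ gives $L=P^\sharp Q^\sharp$. The operation $\sharp$ does not raise orders, so $P^\sharp,Q^\sharp$ have the same orders as $P,Q$. This proves the first statement. The second holds because a factor of $L$ has degree zero in each $\der/\der t_i$.
\end{proof}

By a \emph{projective variety} we mean a closed subset, not necessarily irreducible, of a product of projective spaces, given by its equations. The Segre and Veronese embeddings effectively convert it into an isomorphic variety defined by quadratic forms in one projective space.

\section{Sums of Isogenous Almost Simple Groups}\label{sec2}

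\subsection{The Groups $G_U$}

Fix an integer $r\geq2$ and put
\[E=\der^r-\eta .\]
Let $\UX$ be a universal differential extension of $k(x,y)$, and let $G=\{u\in\UX \mid Eu=0\}$. This group has differential type one and is \emph{almost simple}: its proper closed subgroups have smaller type \cite[Example~2.12]{CS}. Hence every homomorphism of $G$ onto a nontrivial differential algebraic group is an \emph{isogeny}, that is, has a kernel of smaller type.

The nonzero elements of $k[\der]$ are isogenies of $G$ to itself. To work up to isogeny we invert them. Let
\[\calW=k(x)\otimes_k k(z)\subset k(x,z),\]
and make $\calW$ a left $R$-module by letting $k(x)$ act by multiplication and setting
\[ \der\cdot w=\frac{\der w}{\der x}+zw,\qquad \eta\cdot w=z^rw .\]
This is the action of $R$ on the functions $w\,e^{xz+yz^r}$, and it is $k(z)$-linear. We have $(\sum a_j\der^j)\cdot1=\sum a_jz^j$ and $E\cdot 1=0$, so the annihilator of $1$ is $RE$.

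A \emph{subspace} of $\calW$ will mean a finite dimensional $k(z)$-subspace. We write $I(U)\subset R$ for the annihilator of a subspace $U$, and $\ker X$ for the kernel of $X\in R$ on $\calW$. The symbol $\deg w$ denotes the degree of $w$ as a rational function of $z$. The degree of a vector is the largest degree of its entries.

A basis $u=(u_1,\ldots,u_d)$ of $U$ is \emph{reduced} if $u_i=a_i(x)+O(1/z)$ with $a_1,\ldots,a_d$ linearly independent over $k$. Such a basis always exists. Indeed, choose a finite dimensional $k$-space $F\subset k(x)$ with $U\subset F\otimes k(z)$, and let $\calO\subset k(z)$ be the local ring at infinity. The submodule $U\cap(F\otimes\calO)$ of $F\otimes\calO$ has a torsion-free quotient. It is therefore a direct summand, and any $\calO$-basis of it is reduced.

\begin{lem}\label{degree}
Let $u$ be a reduced basis of a subspace of dimension $d$, and let $0\neq X\in R$ satisfy $\deg_\eta X<d$. Then $X\cdot u\neq0$. If $\deg(X\cdot u)\leq0$, then $X\in k(x)$.
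\end{lem}
\begin{proof}
Let dots denote terms of lower degree in $z$. If $w=b(x)z^e+\cdots$, then
\[\der\cdot w=bz^{e+1}+\cdots,\qquad
E\cdot w=\sum_{i=1}^r\binom ri z^{r-i}\frac{\der^iw}{\der x^i}=rb'z^{e+r-1}+\cdots .\]
Write $X=\sum_{j<d}A_jE^j$ with $A_j\in A$, and put $a=(a_1,\ldots,a_d)$. If $A_j\ne0$ has order $o_j$ and leading coefficient $b_j$, then
\[A_jE^j\cdot u=r^jb_j\,a^{(j)}z^{o_j+j(r-1)}+\cdots .\]
The Wronskian of the $a_i$ is nonzero, so the vectors $a,a',\ldots,a^{(d-1)}$ are independent over $k(x)$. The leading terms therefore cannot cancel, and
\[\deg(X\cdot u)=\max\{o_j+j(r-1)\mid A_j\neq0\}.\]
Both claims follow, since $r\geq2$.
\end{proof}

\begin{cor}\label{kernel}
\begin{enumerate}
\item If $0\neq X\in R$, then $\dim\ker X\leq\deg_\eta X$.
\item Let $U$ have a basis of $d$ elements of $k(x)[z]$, of degree at most $e$. By solving a linear system over $k(x)$ one finds $0\neq X\in R$ with
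\[\ker X=U,\qquad \deg_\eta X\leq d,\qquad \deg_\der X\leq d(rd+e).\]
\end{enumerate}
\end{cor}
\begin{proof}
Part 1 is contained in Lemma~\ref{degree}. For part 2, put $o=d(rd+e)$. An operator satisfying the degree bounds has $(d+1)(o+1)$ coefficients. It sends each basis element to a polynomial in $z$ of degree at most $o+rd+e$. Annihilating $U$ thus imposes at most $d(o+rd+e+1)=(d+1)(o+1)-1$ linear conditions over $k(x)$, and there is a nonzero solution $X$. By part 1, its kernel is no larger than $U$.
\end{proof}

After clearing denominators in $k[z]$, any subspace $U$ has a basis $Z_1\cdot1,\ldots,Z_d\cdot 1$ with $Z_i\in A$. Put
\[G_U=Z_1(G)+\cdots+Z_d(G)\subset\UX .\]
The next proposition identifies $\dim U$ with the length of $G_U$ in the Jordan-H\"older Theorem of \cite[Theorem~2.27]{CS}.

\begin{prop}\label{dictionary}
The group $G_U$ is the zero set of $I(U)$. A complete flag $U=U_d\supset\cdots\supset U_0=0$ gives a Jordan-H\"older series $G_{U_d}\supset\cdots\supset G_{U_0}$ whose $d$ quotients are isogenous to $G$.
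\end{prop}
\begin{proof}
No nonzero element of $A$ annihilates $G$, because $G$ has type one. So $X\in R$ annihilates $Z_i(G)$ if and only if $XZ_i\in RE$, that is, $X\cdot(Z_i\cdot1)=0$. Thus $I(U)$ is the annihilator of $G_U$ in $R$. The group $G_U$ is closed and defined over $k(x)$, so it is the zero set of this annihilator \cite[Prop.~11]{cassidy}.

Nontrivial images of $G$ and their sums are strongly connected of type one \cite[Remarks~2.7 and Lemma~2.8]{CS}. Each $G_{U_i}/G_{U_{i-1}}$ is an image of $G$. It is nontrivial, since $I(U_i)\neq I(U_{i-1})$ by Corollary~\ref{kernel}. Hence it is isogenous to $G$, and so almost simple \cite[Corollary~2.21]{CS}.
\end{proof}

\subsection{Groups Defined by One Operator}

From now on we calculate with the spaces $U$ in place of the groups $G_U$.

\begin{defin}
A subspace $U$ is \emph{principal} if it is annihilated by an operator $Q_U\in R$ that is monic in $\eta$ of degree $\dim U$.
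\end{defin}

In this case, division by $Q_U$ and Corollary~\ref{kernel} show that $I(U)=RQ_U$, that $Q_U$ is unique, and that $\ker Q_U=U$. In particular, $G_U$ is the solution group of $Q_U$.

Let $\calP_\nu\subset\calW$ be the space of polynomials in $k(z)[x]$ of degree less than $\nu$ in $x$.

\begin{prop}\label{factors}
The right factors of $E^\nu$ in $R$ are the operators $Q_U$, where $U$ is a principal subspace of $\calP_\nu$.
\end{prop}
\begin{proof}
On $k(z)[x]$ the operator $E$ lowers the degree in $x$. Hence $E^\nu$ annihilates $\calP_\nu$, and $\ker E^\nu=\calP_\nu$ by Corollary~\ref{kernel}. If $U\subset\calP_\nu$ is principal, then $E^\nu\in I(U)=RQ_U$.

Conversely, let $E^\nu=PQ$. The leading coefficients of $P$ and $Q$ in $\eta$ have product $\pm1$, so we may take $Q$ monic in $\eta$, say of degree $d$. Then
\[\nu=\dim\ker PQ\leq\dim\ker P+\dim\ker Q\leq(\nu-d)+d .\]
Therefore $U=\ker Q\subset\calP_\nu$ has dimension $d$, and $Q=Q_U$.
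\end{proof}

\begin{ex}\label{darboux}
Let $f,\psi\in k[x]$ be nonzero, with $\psi$ of degree less than $r$. The line spanned by $f(\psi z-\psi')$ is principal. To see this, put $Z=f(\psi\der-\psi')$, so that the line is spanned by $Z\cdot1$. As ordinary differential operators, both $Z$ and $\der^r$ annihilate the function $\psi$. Division therefore gives $\der^r=YZ$ with $Y\in A$. Now $(\eta-ZY)Z=-ZE$, so $\eta-ZY$ annihilates $Z\cdot1$.
\end{ex}

\subsection{Rigidity of Principal Subspaces}

We now give a strong necessary condition for a subspace to be principal. It combines two lemmas.

\begin{lem}\label{rigid}
Let $U$ be principal, and let $\Pi\in R$ satisfy $\deg(\Pi\cdot w)\leq\deg w$ for all $w\in U$. Then $\Pi$ acts on $U$ as multiplication by an element of $k(x)$.
\end{lem}
\begin{proof}
We may replace $\Pi$ by its remainder modulo $RQ_U$, which has degree less than $\dim U$ in $\eta$. For a reduced basis $u$ we have $\deg(\Pi\cdot u)\leq0$. Apply Lemma~\ref{degree}.
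\end{proof}

The second lemma says that the groups $x^{N\alpha}G_{\calP_r}$ form a direct sum when $N=r^2$. It is essential that the sum is direct exactly, and not only up to isogeny, for then the projections lie in $R$.

\begin{lem}\label{projectors}
Let $N=r^2$ and $n\geq1$. There are $\Pi_1,\ldots,\Pi_n\in R$ such that
\[\Pi_\alpha\cdot\sum_{\beta=1}^nx^{N\beta}w_\beta=w_\alpha\qquad\text{for all }w_1,\ldots,w_n\in\calP_r .\]
\end{lem}
\begin{proof}
Since $E^r$ annihilates $\calP_r$, it suffices to prove that
\[\varphi:R\longrightarrow(R/RE^r)^n,\qquad X\longmapsto(Xx^{N},Xx^{2N},\ldots,Xx^{nN})\]
is surjective. One then takes for $\Pi_\alpha$ a preimage of the $\alpha$-th standard vector.

Suppose that the cokernel $C$ is nonzero. As $E^r$ is monic in $\der$, the module $C$ is finitely generated over $k(x)[\eta]$. Its annihilator in $k(x)[\eta]$ is a proper ideal, and it is stable under $d/dx$ because $a'=\der a-a\der$. If this ideal is nonzero, its monic generator has derivative zero and so lies in $k[\eta]$. In either case the ideal is contained in $(\pi)$ for some irreducible $\pi\in k[\eta]$. Hence $C/\pi C\neq0$. Let $\lambda\in\bar k$ be a root of $\pi$. Tensoring over $k[\eta]$ with $\bar k$, by $\eta\mapsto\lambda$, we find that the induced map
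\[\bar\varphi:\bar A\longrightarrow\bigl(\bar A/\bar A(\der^r-\lambda)^r\bigr)^n,\qquad \bar A=\bar k(x)[\der],\]
is not surjective.

The ordinary operator $(\der^r-\lambda)^r$ has a basis of $N$ solutions of the form $x^je^{\mu x}$, with $0\leq j<N$. The $nN$ products $x^{N\beta+j}e^{\mu x}$ are distinct, and hence linearly independent over the constants. An element of the kernel of $\bar\varphi$ annihilates all of them. So $\bar\varphi$ is injective on the operators of order less than $nN$. Its target has dimension $nN$ over $\bar k(x)$, so $\bar\varphi$ is surjective, a contradiction.
\end{proof}

\begin{prop}\label{proportional}
Let $U$ be a principal subspace of $\bigoplus_{\alpha=1}^n x^{N\alpha}\calP_r$, where $N=r^2$. There are $g_1,\ldots,g_n\in k(x)$ such that every $w=\sum x^{N\alpha}w_\alpha\in U$, with $w_\alpha\in\calP_r$, satisfies $w_\alpha=g_\alpha w$ for all $\alpha$.
\end{prop}
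\begin{proof}
The degree in $z$ of an element of $k(z)[x]$ is the largest degree of its coefficients. The coefficients of $w_\alpha$ are among those of $w$, so $\deg(\Pi_\alpha\cdot w)\leq\deg w$. Apply Lemma~\ref{rigid}.
\end{proof}

\begin{ex}
The lines spanned by $x^N$ and $x^{2N}$ are principal, by Example~\ref{darboux} with $\psi=1$. Their sum is not, since no $g_1$ satisfies both $g_1x^N=1$ and $g_1x^{2N}=0$. The same behaviour occurs in the analysis of Landau's operator in \cite[Example~2.31]{CS}, where the sum of the solution groups of two first order operators requires two equations.
\end{ex}

\section{The Factorization Problem}\label{sec3}

\subsection{Prescribing the Principal Subspaces}\label{prescribe}

Let $V\subset\PX^{n-1}$ be defined over $k$ by a family of quadratic forms $q=\sum q_{\alpha j}\gamma_\alpha\gamma_j$. Let $T$ be the $k$-space of symmetric $n\times n$ matrices $c$ such that $\sum q_{\alpha j}c_{\alpha j}=0$ for each $q$ in the family. A nonzero column $\gamma\in k^n$ gives a point of $V(k)$ if and only if $\gamma\gamma^t\in T$. Put
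\[r=4^n+1,\qquad N=r^2,\qquad \nu=(n+1)N,\]
and for $1\leq j\leq n$ put
\[\psi_j=x^{4^j},\qquad \omega_j(x,z)=\psi_jz-\psi_j'\in\calP_r .\]
For an $n\times n$ matrix $c$ over $k(z)$, define
\[w(c)=\sum_{\alpha,j}c_{\alpha j}\,x^{N\alpha}\omega_j\in\calP_\nu .\]
The map $c\mapsto w(c)$ is injective, since distinct terms involve disjoint sets of powers of $x$. Let $W=w(T\otimes k(z))$. Its dimension $d$ satisfies $d\leq n^2<r$.

\begin{lem}\label{sidon}
Let $\zeta$ be a new variable. The $n^2$ polynomials $\omega_j(x,z)\,\omega_l(x,\zeta)$ are linearly independent over $k(z,\zeta)$.
\end{lem}
\begin{proof}
With $a=4^j$ and $b=4^l$, the product is
\[x^{a+b-2}\bigl(z\zeta x^2-(bz+a\zeta)x+ab\bigr).\]
The number $a+b$ is a multiple of $4$ and determines the unordered pair $\{j,l\}$. So different unordered pairs involve disjoint sets of powers of $x$. If $j\neq l$, the products for $(j,l)$ and $(l,j)$ have the same leading coefficient and different middle coefficients. Hence they are not proportional.
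\end{proof}

\begin{prop}\label{variety}
The map $\gamma\mapsto k(z)\,w(\gamma\gamma^t)$ is a bijection from $V(k)$ onto the set of nonzero principal subspaces of $W$.
\end{prop}
\begin{proof}
We have $w(\gamma\gamma^t)=f(\psi z-\psi')$ with $f=\sum\gamma_\alpha x^{N\alpha}$ and $\psi=\sum\gamma_j\psi_j$. By Example~\ref{darboux} it spans a principal line. Distinct points of $V(k)$ give distinct lines.

Let $U\subset W$ be a nonzero principal subspace, and take $g_1,\ldots,g_n$ from Proposition~\ref{proportional}. Let $0\ne w=w(c)\in U$. Its components $w_\alpha=\sum_jc_{\alpha j}\omega_j$ equal $g_\alpha w$. The $g_\alpha$ do not involve $z$, so
\[w_\alpha(x,z)\,w_\beta(x,\zeta)=w_\beta(x,z)\,w_\alpha(x,\zeta).\]
By Lemma~\ref{sidon} this means that
\begin{equation}\label{minors}
c_{\alpha j}(z)\,c_{\beta l}(\zeta)=c_{\beta j}(z)\,c_{\alpha l}(\zeta)\qquad\text{for all }\alpha,\beta,j,l .
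\end{equation}
Fix $\alpha,l$ with $c_{\alpha l}\neq0$. Taking $j=l$ in (\ref{minors}) shows that $\gamma_\beta=c_{\beta l}/c_{\alpha l}$ lies in $k$. Then (\ref{minors}) gives $c_{\beta j}=\gamma_\beta c_{\alpha j}$ for all $\beta,j$. By symmetry, $c_{\alpha j}=c_{j\alpha}=\gamma_jc_{\alpha\alpha}$. Thus $c=c_{\alpha\alpha}\gamma\gamma^t$. It follows that $\gamma\gamma^t\in T$, so $\gamma\in V(k)$.

Finally, $(\gamma_1:\cdots:\gamma_n)=(w_1:\cdots:w_n)=(g_1:\cdots:g_n)$ does not depend on $w$. Hence $U$ is the line spanned by $w(\gamma\gamma^t)$.
\end{proof}

\subsection{Passing to a Single Operator}

The principal subspaces of $W$ correspond to the common right factors of two operators. The following lemma combines the two into one without creating new factors.

\begin{lem}\label{merge}
Let $J\in R$ be monic in $\der$ of degree $\ell\geq1$, and let $X\in R$ satisfy $\deg_\der X\leq\ell$. Suppose that $J$ and $X$ have degree at most $\nu$ in $\eta$. Put $s=(\ell+2)\nu+1$ and
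\[L=\Bigl(\der+\sum_{i=0}^{\ell}x^i\eta^{(i+1)s}\Bigr)J+X .\]
The proper right factors of $L$ in $R$ are the nonunit common right factors of $J$ and $X$.
\end{lem}
\begin{proof}
The operator $L$ is monic in $\der$ of degree $\ell+1$. A nonunit common right factor of $J$ and $X$ has degree at most $\ell$ in $\der$, so it is a proper right factor of $L$.

Let $L=PQ$ with $P,Q$ nonunits. We may take both monic in $\der$, and then both have positive degree in $\der$. We first show that one of them has degree at most $\nu$ in $\eta$. Put $h=(\ell+1)s$. Give $\der$ weight $h$, $\eta$ weight $1$, and $k(x)$ weight $0$. The associated graded ring of $R$ is the polynomial ring $k(x)[\xi,\eta]$, where $\xi$ is the class of $\der$. Since $\nu<h$, the leading form of $L$ is
\[(\xi+x^\ell\eta^h)\,\xi^\ell .\]
The irreducible polynomial $\xi+x^\ell\eta^h$ divides the leading form of $P$ or of $Q$, and that operator has degree at least $h$ in $\eta$. As $\deg_\eta L\leq h+\nu$, the other operator has degree at most $\nu$ in $\eta$.

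Let $\rho$ denote the remainder, with respect to $\der$, on division by this other operator. It is taken modulo $RQ$ if the operator is $Q$, and modulo $PR$ if it is $P$. In both cases $\rho$ is $k[\eta]$-linear. If $\deg_\der Y\leq\ell+1$ and $\deg_\eta Y\leq\nu$, the division of $Y$ takes at most $\ell+1$ steps, and each raises the degree in $\eta$ by at most $\nu$. Hence $\deg_\eta\rho(Y)<s$. In the identity
\[0=\rho(L)=\rho(\der J+X)+\sum_{i=0}^\ell\eta^{(i+1)s}\rho(x^iJ)\]
the summands therefore involve disjoint sets of powers of $\eta$. So they all vanish.

If the divisor is $Q$, we get $J\in RQ$ and $\der J+X\in RQ$, so $Q$ is a common right factor of $J$ and $X$. If the divisor is $P$, we get $x^iJ\in PR$ for $0\leq i\leq\ell$. The $\ell$-fold commutator of $J$ with $x$ then gives
\[\ell!=\sum_{i=0}^\ell(-1)^i\binom{\ell}{i}x^iJx^{\ell-i}\in PR,\]
which is impossible because $P$ is not a unit.
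\end{proof}

\begin{thm}\label{universal}
Let $V\subset\PX^{n-1}$ be defined by quadratic forms over $k$. Using field operations and zero tests in $k$, one can construct an operator $L_V\in k(x)[\der_x,\der_y]$, of order depending only on $n$, such that for every field $k'\supset k$:
\begin{enumerate}
\item the proper right factors of $L_V$ in $k'(x)[\der_x,\der_y]$ are in bijection with $V(k')$;
\item $L_V$ is reducible in $k'(x,y)[\der_x,\der_y]$ if and only if $V(k')\neq\emptyset$.
\end{enumerate}
\end{thm}
\begin{proof}
Keep the notation of Section~\ref{prescribe}. A basis of $T$ gives a basis of $W$ consisting of polynomials of degree one in $z$. Corollary~\ref{kernel} produces $X\neq0$ with
\[\ker X=W,\qquad\deg_\eta X\leq d\leq\nu,\qquad\deg_\der X\leq d(rd+1)<r^3\leq r\nu .\]
Let $L_V$ be the operator of Lemma~\ref{merge} for $J=E^\nu$ and $\ell=r\nu$. Its order is $(\ell+1)s+\ell$, which depends only on $n$. The same $X$ solves the linear system of Corollary~\ref{kernel} over $k'(x)$, so it is enough to treat $k'=k$.

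By Lemma~\ref{merge} and Proposition~\ref{factors}, the proper right factors of $L_V$ are the $Q_U$ such that $U\subset\calP_\nu$ is nonzero and principal and $X\in RQ_U$. Since $RQ_U=I(U)$, the last condition says that $U\subset\ker X=W$. Part 1 now follows from Proposition~\ref{variety}, and part 2 from Lemma~\ref{gauss}.
\end{proof}

\subsection{Undecidability}

\begin{thm}\label{main}
Assume one of the following:
\begin{enumerate}
\item $k_0=\QX$ and $m\geq3$;
\item $k_0$ is algebraically closed of characteristic zero and $m\geq4$;
\item $k_0$ is any field of characteristic zero and $m\geq8$.
\end{enumerate}
Then no algorithm decides whether a given $L\in D_m(\QX)$ is reducible in $D_m(k_0)$. In particular, no algorithm factors such operators into irreducible elements of $D_m(k_0)$.
\end{thm}
\begin{proof}
Let $p=1,2,6$ in the three cases. To a polynomial $F$ with integer coefficients, Theorem~\ref{h10} of the Appendix effectively attaches a projective variety $V$ over $\QX(t_1,\ldots,t_p)$. It has a point over $k_0(t_1,\ldots,t_p)$ if and only if $F$ has an integer zero. The same is true over $k'=k_0(t_1,\ldots,t_{m-2})$, since the extra variables can be specialized. Present $V$ by quadratic forms and construct $L_V\in D_m(\QX)$. By Theorem~\ref{universal} and Lemma~\ref{gauss}, $L_V$ is reducible in $D_m(k_0)$ if and only if $F$ has an integer zero. The latter property is undecidable, by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat}.
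\end{proof}

\begin{cor}
Let $m\geq4$. There is no computable function $b$ on $D_m(\QX)$ such that every $L$ reducible in $D_m(\overline\QX)$ is a product of two nonunits whose coefficients have numerators and denominators of degree at most $b(L)$.
\end{cor}
\begin{proof}
Such a bound would turn $L=PQ$ into finitely many systems of polynomial equations and inequations, whose solvability over $\overline\QX$ is decidable.
\end{proof}

\subsection{Operators in Two Variables}

If the order of the factor is prescribed, one derivation already suffices to encode $V$. The next proof transfers the idea of \cite{reineke} to differential modules.

\begin{prop}\label{ordinary}
From $V$ as in Theorem~\ref{universal} one can construct $L\in k(x)[\der]$ that has a right factor of order three if and only if $V(k)\neq\emptyset$.
\end{prop}
\begin{proof}
Let $T$ be as in Section~\ref{prescribe}, and let $\phi$ be the column with entries $1/(x-j)$, $1\leq j\leq n$. Make $M=k(x)^n\oplus k(x)^n\oplus(k(x)\otimes T)$ an $A$-module by
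\[\der(u,v,c)=(u'-v,\ v'-xu-c\phi,\ c').\]
The submodule $c=0$ is $S\otimes k^n$, where $S$ is the two-dimensional module of the Airy equation $u''=xu$. That equation has Galois group $\mathrm{SL}_2$, so $S$ is absolutely irreducible.

Let $M_1\subset M$ be a submodule of dimension three. It meets $S\otimes k^n$ in $S\otimes U_1$, and projects onto $k(x)\otimes U_2$, for some $k$-spaces $U_1\subset k^n$ and $U_2\subset T$. We have $2\dim U_1+\dim U_2=3$, so there is a nonzero $c\in U_2$. It lifts to an element of $M_1/(S\otimes U_1)$ annihilated by $\der$. Thus $u''-xu=c\phi$ has a solution in $k(x)\otimes(k^n/U_1)$. A finite pole of $u$ would give the left side a pole of order at least three. Hence $u$ is polynomial, and the residues of $c\phi$, which are the columns of $c$, lie in $U_1$. Since $\dim U_1\leq1$, the symmetric matrix $c$ has rank one. It is therefore a multiple of $\gamma\gamma^t$ with $\gamma\in V(k)$.

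Conversely, for $\gamma\in V(k)$ the space $(S\otimes k\gamma)\oplus k(x)\gamma\gamma^t$ is a submodule of dimension three. By the cyclic vector lemma \cite[Ch.~2]{PS} one can compute $L$ with $M^*\simeq A/AL$. The right factors of $L$ of order three correspond to the three-dimensional quotients of $M^*$, and so to the three-dimensional submodules of $M$.
\end{proof}

\begin{thm}
\begin{enumerate}
\item No algorithm decides whether an element of $D_2(\QX)$ has a right factor of order three.
\item An algorithm deciding reducibility in $D_2(\QX)$ would yield one deciding whether a system of polynomial equations over $\QX$ has a rational solution.
\end{enumerate}
\end{thm}
\begin{proof}
For part 1, apply Proposition~\ref{ordinary} with $k=\QX(t)$ to the varieties of Theorem~\ref{h10}. A factor of $L$ in $\QX(x,t)[\der_x,\der_t]$ does not involve $\der_t$. For part 2, Theorem~\ref{universal} with $k=\QX$ would let us decide whether a projective variety has a rational point. By \cite{poonen}, an algorithm doing this for smooth projective geometrically integral varieties over $\QX$ yields one for all varieties over $\QX$.
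\end{proof}

\begin{remarks}
1. The operator of Proposition~\ref{ordinary} is reducible whenever $n\geq2$, because for an ordinary operator every submodule gives a factor. It is the Landau phenomenon that removes the unwanted factors in Theorem~\ref{universal}.

2. We do not settle whether reducibility is decidable in $D_2(\overline\QX)$ or $D_3(\overline\QX)$. For reducibility in $D_2(\QX)$ we prove only the reduction above.
\end{remarks}

\appendix
\section*{Appendix: Projective Varieties over Function Fields}
\setcounter{section}{1}\setcounter{thm}{0}

Hilbert's tenth problem is undecidable over $\QX(t)$ \cite{denef} and over ${\mathbb C}(t_1,t_2)$ \cite{KR}; see also \cite{eisen}. Those theorems concern affine equations, and a projective closure may acquire new rational points. We therefore rework their proofs to obtain the statement used above.

\begin{thm}\label{h10}
Suppose that $k_0=\QX$ and $p=1$, or that $k_0$ is algebraically closed and $p=2$, or that $k_0$ is arbitrary and $p=6$. There is an algorithm that attaches to each polynomial $F$ over $\ZX$ a projective variety $V$ over $\QX(t_1,\ldots,t_p)$, such that $V$ has a point over $k_0(t_1,\ldots,t_p)$ if and only if $F$ has an integer zero.
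\end{thm}

We use the elliptic curve $\calE:v^2=f(u)$, where $f(u)=u^3+u+1$. Its $j$-invariant $6912/31$ is not an integer, so its geometric endomorphism ring is $\ZX$. The cubic $f$ has no rational root and exactly one real root. Thus $\calE(\QX)$ has no point of order two, and $\calE(\RX)$ is a circle. The double of $(0,1)$ has $u=1/4$, so $(0,1)$ has infinite order by the Nagell-Lutz theorem. Hence $\calE(\QX)$ is dense in $\calE(\RX)$.

\begin{proof}[Proof of Theorem~\ref{h10} for $p=1$]
Let $\calE_t$ be the projective cubic $f(t)v^2=f(u)$. Its points over $\QX(t)$ correspond to the $\QX$-morphisms $\calE\to\calE$ that commute with $-1$, the point $(u(t),v(t))$ giving the morphism $(t,s)\mapsto(u(t),sv(t))$. These morphisms are the multiplications by integers $a$. Let $P_a$ be the corresponding point.

The function $\theta=u/(tv)$ is regular at each $P_a$. As $u/v$ is a local parameter at the origin of $\calE$, and multiplication by $a$ has derivative $a$, the element $\theta(P_a)\in\QX(t)$ takes the value $a$ at $t=\infty$. Also $\calE(\QX(t))=\calE(\QX)$. The function $\kappa=1/v$ on $\calE$ is regular at each of these points, and by density it takes arbitrarily large values on them.

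Let $F$ have $h$ variables. Write $\theta_i$ for $\theta$ on the $i$-th factor of $\calE_t^h$, and put $g=F(\theta_1,\ldots,\theta_h)$. Define $V\subset\calE_t^h\times\calE\times\PX^5$ by
\[Y_1^2+\cdots+Y_5^2=\bigl(1+(\kappa-t)g^2\bigr)Y_0^2 ,\]
with denominators cleared. Apart from a power of $t$, these denominators are powers of the homogeneous $v$-coordinates, which vanish at no $\QX(t)$-point. Moreover $Y_0\neq0$ at any such point of $V$. So $V$ has a point if and only if $1+(\kappa-t)g^2$ is a sum of five squares in $\QX(t)$ for some $P_{a_1},\ldots,P_{a_h}$ and some point of $\calE(\QX)$.

The value of $g$ at $t=\infty$ is $F(a_1,\ldots,a_h)$. If this is nonzero, then $1+(\kappa-t)g^2$ is negative for large $t$, and so is not a sum of squares. If it is zero, choose $\kappa>0$ so large that $tg^2<1$ for all $t\geq\kappa$. Then $1+(\kappa-t)g^2$ is positive wherever it is defined on $\RX$. By Pourchet's theorem \cite{pourchet}, such an element of $\QX(t)$ is a sum of five squares.
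\end{proof}

For the other cases write $p=2e$. Choose an abelian variety $B$ over $\QX$ of dimension $e$ with geometric endomorphism ring $\ZX$. For $e=1$ take $\calE$. For $e=3$ take the Jacobian of $v^2=f_7(u)$, where $f_7\in\QX[u]$ has degree $7$ and Galois group $S_7$; its geometric endomorphism ring is $\ZX$ by Zarhin's theorem \cite{zarhin}.

Embed $B$ in a projective space over $\QX$ so that $X_1/X_0,\ldots,X_e/X_0$ are local parameters at the origin. Let $K=k_0(B\times B)$, and let $\pi_1,\pi_2\in B(K)$ be the projections. Put $K[\iota]=K\otimes_\QX\QX(\sqrt{-1})$. For $P,Q\in B(K)$ consider the diagonal quadratic form in $4^e$ variables
\[\Phi(P,Q)=\bigotimes_{i=1}^e\langle X_0(P),-X_i(P)\rangle\otimes\langle X_0(Q),-X_i(Q)\rangle ,\]
which is defined up to a scalar. Write $P\sim Q$ if this form vanishes at some nonzero vector over $K[\iota]$.

\begin{lem}\label{collinear}
Let $P=a\pi_1+b\pi_2+P_0$ and $Q=c\pi_1+d\pi_2+Q_0$, with $a,b,c,d\in\ZX$ and $P_0,Q_0\in B(k_0)$. If $P\sim Q$, then $ad=bc$. If $ad=bc$ and $P_0=Q_0=0$, then $P\sim Q$.
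\end{lem}
\begin{proof}
If $ad\neq bc$, the map $(P,Q):B\times B\to B\times B$ is surjective and \'etale. So the $2e$ functions $(X_i/X_0)(P)$ and $(X_i/X_0)(Q)$ are local parameters $s_1,\ldots,s_{2e}$ at some $\bar k_0$-point. The form is then a multiple of $\bigotimes\langle1,-s_i\rangle$. By Springer's theorem \cite[Ch.~VI]{lam}, this is anisotropic over $\bar k_0((s_1))\cdots((s_{2e}))$. The ring $K[\iota]$ embeds in a product of two copies of that field, so $P\not\sim Q$.

Now let $ad=bc$ and $P_0=Q_0=0$. Then $P$ and $Q$ are multiples of one homomorphism $B\times B\to B$. They have coordinates in a subfield $K_0\subset K$ isomorphic to $\QX$ or to $\QX(B)$. If a coefficient of $\Phi(P,Q)$ is zero, there is nothing to prove. Otherwise $\Phi(P,Q)$ is a multiple of a $2e$-fold Pfister form over $K_0$.

If $e=1$, then $k_0$ is algebraically closed, and the form is isotropic over $k_0K_0$ by Tsen's theorem. If $e=3$, the field $K_0[\iota]$ has $2$-cohomological dimension at most $5$ \cite[II.4]{serre}. Let $I$ be the fundamental ideal of its Witt ring. By \cite{OVV}, $I^6/I^7\simeq H^6(K_0[\iota],\ZX/2)=0$, so the Pfister form lies in $I^7$. A nonzero anisotropic form in $I^7$ has dimension at least $2^7$, by the Arason-Pfister theorem \cite[Ch.~X]{lam}. Our form has dimension $2^6$, so it is isotropic.
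\end{proof}

\begin{proof}[Proof of Theorem~\ref{h10} for $p=2,6$]
Pull back a transcendence basis of $\QX(B)$ by $\pi_1$ and $\pi_2$ to get $t_1,\ldots,t_p$, and put $k=k_0(t_1,\ldots,t_p)$. Let $K_i\subset K$ be the compositum of $k$ and $\pi_i^*\QX(B)$. It is the function field of $B\times\PX^e$ over $k_0$. A rational map from this variety to $B$ is a morphism that is constant along $\PX^e$. Hence
\[B(K_i)=\ZX\pi_i\oplus B(k_0).\]

By adding unknowns, replace $F=0$ by a system of equations of the forms $n_a=1$, $n_a+n_b=n_c$ and $n_an_b=n_c$. For each unknown $n_a$ introduce points $P_a\in B(K_1)$ and $Q_a\in B(K_2)$, subject to
\[P_a+Q_a\sim\pi_1+\pi_2 .\]
For the three kinds of equation impose, respectively,
\[P_a=\pi_1,\qquad P_a+P_b=P_c,\qquad P_a+\pi_2\sim P_c+Q_b .\]
An integer solution gives points $P_a=n_a\pi_1$ and $Q_a=n_a\pi_2$, which satisfy these conditions by Lemma~\ref{collinear}. Conversely, suppose that the conditions hold, and let $n_a$ be the coefficient of $\pi_1$ in $P_a$. By Lemma~\ref{collinear}, $n_a$ is also the coefficient of $\pi_2$ in $Q_a$, and the $n_a$ solve the system.

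It remains to express the conditions by a projective variety. Introduce a point of $B(K)$ for each sum that occurs, using the equations of the graph of addition. Introduce a vector over $K[\iota]$ for each relation $\sim$. Every unknown is now a nonzero vector over $K_1$, $K_2$, $K$ or $K[\iota]$, and every equation is homogeneous in each vector. These four rings are obtained by extension of scalars from fixed finite dimensional algebras over $\QX(t_1,\ldots,t_p)$. Expanding in bases of those algebras gives multihomogeneous equations over $\QX(t_1,\ldots,t_p)$, to be solved in nonzero vectors over $k$. They define the required $V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} R. Beals and E. Kartashova, Constructively factoring linear partial differential operators in two variables, \emph{Theoret. and Math. Phys.} 145 (2005).

\bibitem{beke} E. Beke, Die Irreducibilit\"at der homogenen linearen Differentialgleichungen, \emph{Math. Ann.} 45 (1894).

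\bibitem{cassidy} P. J. Cassidy, Differential algebraic groups, \emph{Amer. J. Math.} 94 (1972).

\bibitem{CS} P. J. Cassidy and M. F. Singer, A Jordan-H\"older theorem for differential algebraic groups, \emph{J. Algebra} 328 (2011); arXiv:1003.3274.

\bibitem{denef} J. Denef, The Diophantine problem for polynomial rings and fields of rational functions, \emph{Trans. Amer. Math. Soc.} 242 (1978).

\bibitem{eisen} K. Eisentr\"ager, Hilbert's tenth problem for function fields of varieties over $\mathbb C$, \emph{Int. Math. Res. Not.} (2004).

\bibitem{GHL} M. Giesbrecht, A. Heinle and V. Levandovskyy, Factoring linear partial differential operators in $n$ variables, \emph{J. Symbolic Comput.} 75 (2016).

\bibitem{grig90} D. Grigoriev, Complexity of factoring and calculating the GCD of linear ordinary differential operators, \emph{J. Symbolic Comput.} 10 (1990).

\bibitem{GS} D. Grigoriev and F. Schwarz, Factoring and solving linear partial differential equations, \emph{Computing} 73 (2004).

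\bibitem{hoeij} M. van Hoeij, Factorization of differential operators with rational functions coefficients, \emph{J. Symbolic Comput.} 24 (1997).

\bibitem{HP} M. van Hoeij and M. van der Put, Descent for differential modules and skew fields, \emph{J. Algebra} 296 (2006).

\bibitem{KR} K. H. Kim and F. W. Roush, Diophantine undecidability of ${\mathbb C}(t_1,t_2)$, \emph{J. Algebra} 150 (1992).

\bibitem{lam} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Amer. Math. Soc., 2005.

\bibitem{LST} Z. Li, F. Schwarz and S. P. Tsarev, Factoring systems of linear PDEs with finite-dimensional solution spaces, \emph{J. Symbolic Comput.} 36 (2003).

\bibitem{mat} Yu. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{OVV} D. Orlov, A. Vishik and V. Voevodsky, An exact sequence for $K^M_*/2$ with applications to quadratic forms, \emph{Ann. of Math.} 165 (2007).

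\bibitem{paramonov} S. V. Paramonov, On rational solutions of linear partial differential or difference equations, \emph{Program. Comput. Software} 39 (2013).

\bibitem{poonen} B. Poonen, Existence of rational points on smooth projective varieties, \emph{J. Eur. Math. Soc.} 11 (2009).

\bibitem{pourchet} Y. Pourchet, Sur la repr\'esentation en somme de carr\'es des polyn\^omes \`a une ind\'etermin\'ee sur un corps de nombres alg\'ebriques, \emph{Acta Arith.} 19 (1971).

\bibitem{PS} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{reineke} M. Reineke, Every projective variety is a quiver Grassmannian, \emph{Algebr. Represent. Theory} 16 (2013).

\bibitem{schwarz} F. Schwarz, \emph{Loewy Decomposition of Linear Differential Equations}, Springer, 2012.

\bibitem{serre} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem{SW} E. Shemyakova and F. Winkler, Obstacles to the factorization of linear partial differential operators into several factors, \emph{Program. Comput. Software} 33 (2007).

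\bibitem{wilson} G. Wilson, Bispectral commutative ordinary differential operators, \emph{J. Reine Angew. Math.} 442 (1993).

\bibitem{zarhin} Yu. G. Zarhin, Hyperelliptic Jacobians without complex multiplication, \emph{Math. Res. Lett.} 7 (2000).

\end{thebibliography}
\end{document}
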